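\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Bracketing the exchange constants of NENP by its spin response:
a rigorous study}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove bounds that convert the magnetic neutron cross section of a quantum
antiferromagnet into its exchange constants without solving the model. Let
$C_r$ be the staggered susceptibility between layers a distance $r$ apart, and
let $K$ be the exchange that joins the layers. We construct from the $C_r$ a
decreasing sequence of upper bounds on $K$, starting with
$K_1=C_1/(C_0^2-C_1^2)$, and show that it converges to $K$ exactly. For zero or
easy-plane single-ion anisotropy we also prove $K\ge K_1/(1+\varepsilon)$, where
$\varepsilon$ is explicit in the two-spin correlation function. This gives the
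chain random phase approximation a rigorous error bar, for every spin and every
positive temperature. The cross section fitted for the Haldane chain compound
NENP by Zaliznyak {\it et al.}, taken at its central parameter values, gives
$4.7\le10^4J'_c/J\le7.8$ at ambient pressure and $3.5\le10^4J'_c/J\le4.3$ at
2.5~GPa. Both intervals lie above the published estimates, 3 and 2.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Whether an array of $S=1$ antiferromagnetic chains keeps its Haldane gap
\cite{Haldane} depends on couplings much weaker than the exchange along the
chains. The standard model for Ni(C$_2$H$_8$N$_2$)$_2$NO$_2$ClO$_4$ (NENP) and
related compounds is
\begin{equation}\label{H}
H=\sum_i\left\{J\,{\bf S}_i\cdot{\bf S}_{i+\hat b}
+J'_a\,{\bf S}_i\cdot{\bf S}_{i+\hat a}
+J'_c\,{\bf S}_i\cdot{\bf S}_{i+\hat c}+D(S_i^z)^2\right\}.
\end{equation}
Its phase diagram has been mapped by quantum Monte Carlo \cite{Wierschem}, and
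the gap of an isolated chain is now a theorem for zero and very small $D$
\cite{OpenAI,Tasaki}. Zaliznyak, Dender, Broholm and Reich \cite{ZDBR} used
neutron scattering to locate NENP in this diagram at two pressures. They found
that 2.5~GPa lowers $D/J$ from 0.16(2) to 0.09(7). From the dispersion across
the chains they estimated $J'_c/J\approx3\times10^{-4}$ at ambient pressure and
$2\times10^{-4}$ at 2.5~GPa.

Those estimates of $J'_c$ use a spin-wave formula. Later work on Haldane chains
has used the chain random phase approximation (RPA) \cite{SIP,Schulz,Zheludev},
and pressure data on other $S=1$ chains have been fitted to numerical spectra
\cite{Pajerowski}. Neither procedure comes with a bound on its error. Two-spin
data are known to determine broad classes of Hamiltonians
\cite{Quintanilla,Paul}, and the first-moment sum rule \cite{HB} gives each
exchange exactly. For a weak bond, however, the sum-rule signal is of second
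order in the coupling and involves all energies. The infrared bound of Dyson,
Lieb and Simon \cite{DLS} needs only the static susceptibility, but it is
one-sided and, for NENP, too large by about an order of magnitude.

Here we bound an exchange constant from both sides by response functions that
are dominated by low energies. Our upper bounds sharpen the infrared bound and
converge to the true coupling. They rest on a K\"all\'en--Lehmann
representation normalized by a canonical commutation relation. This analogy
motivated the infrared bound \cite{FSS}, and spectral representations are
familiar for classical spins \cite{Sokal}. Our lower bound is an inequality of
the Simon--Lieb type \cite{Simon}. Such inequalities are known for classical
Heisenberg spins \cite{AS} and for the quantum XY model \cite{XY}. We have not
found one for the quantum Heisenberg antiferromagnet in the literature. The
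results improve the determination of the exchange constants; they do not
sharpen that of $D$.

\section{RESPONSE FUNCTIONS OF NENP}

Let $K>0$ be any one of $J,J'_a,J'_c$, and cut the crystal into layers
perpendicular to the corresponding bonds. Then Eq.~(\ref{H}) has the form
\begin{equation}\label{layers}
H=\sum_{j=1}^N h_j+K\sum_{j=1}^N\sum_{y\in\Lambda}
{\bf S}_{j,y}\cdot{\bf S}_{j+1,y},
\end{equation}
with periodic boundary conditions and $N$ even. We allow any spin $S$. In
Eq.~(\ref{layers}) the $h_j$ may be copies of any local, time-reversal invariant
layer Hamiltonian. Local means that the norm of a term, the number of sites in
it, and the number of terms containing a given site are bounded. Rhombic or
staggered anisotropy and frustration within a layer are therefore allowed. For
Eq.~(\ref{H}) itself, $\Lambda$ is a torus with even sides.

The cross section $\Lambda$ and the inverse temperature $\beta$ are finite but
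arbitrary, and we let $N\to\infty$. By Araki's theorem \cite{Araki}, a
translation-invariant finite-range chain has a unique equilibrium state, with
exponentially decaying truncated correlations. The limits below therefore
exist, and two-spin correlations decay exponentially with layer separation.
Brackets denote time-ordered thermal averages, with
$A(\tau)=e^{\tau H}Ae^{-\tau H}$ and $\hbar=1$.

Fix a spin component $\alpha$, a real profile with $\sum_y\varphi_y^2=1$, and a
time window $0<t\le\beta$. Define
\begin{equation}\label{C}
C_r=\frac{(-1)^r}{t}\int_0^t\!d\tau\int_0^t\!d\tau'\sum_{y,y'}
\varphi_y\varphi_{y'}\langle S^\alpha_{0,y}(\tau)S^\alpha_{r,y'}(\tau')\rangle,
\qquad \chi(p)=\sum_{r\in\mathbb Z}C_{|r|}e^{ipr}\ge0 .
\end{equation}
The {\it static choice} is $\alpha=x$, $t=\beta$ and
$\varphi_y=(-1)^y|\Lambda|^{-1/2}$. It gives the measurable quantity
\begin{equation}
\chi(p)=\int_{-\infty}^{\infty}d\omega\,\frac{1-e^{-\beta\omega}}{\omega}\,
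{\cal S}^{xx}({\bf Q},\omega),
\end{equation}
where ${\bf Q}$ is displaced by $p$ from the antiferromagnetic point, normal to
the layers. For Eq.~(\ref{H}) we also use
\begin{equation}
G_r(y,\tau)=(-1)^{r+y}\langle S^x_{0,0}(0)S^x_{r,y}(\tau)\rangle ,
\end{equation}
the Fourier transform of $\int d\omega\,e^{-\omega\tau}{\cal S}^{xx}$. The
symbols $\int$ and $*$ denote integration and convolution over
$\Lambda\times[0,\beta)$. With the static choice, $C_r=\int G_r$.

Near the antiferromagnetic point, the single-mode cross section of
Ref.~\cite{ZDBR} corresponds to the imaginary-frequency susceptibility
\begin{equation}\label{fit}
\chi({\bf Q},i\nu)=\frac{R}{\nu^2+\Delta_\perp^2+\bar v^2k^2
+\frac12\Delta E_a^2(1-\cos p_a)+\frac12\Delta E_c^2(1-\cos p)} .
\end{equation}
Here $k,p_a,p$ are the displacements along $\hat b,\hat a,\hat c$. The velocity
$\bar v=(v^2+A/4)^{1/2}$ combines the two in-chain dispersion parameters of that
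paper, and $\Delta E_a=0.65$~meV is the value quoted there. Its single-mode
formula fixes $R=\frac83|e_0|$, where $e_0$ is the energy per spin. With
$e_0=-1.40J$ \cite{WH} and $J=4.0$~meV this gives $R=14.9$~meV. The other
parameters are listed in Table~\ref{tab}.

\section{THEORETICAL PROCEDURE}

We need two tools. The first is the self-adjoint spatial transfer operator used
in Refs.~\cite{OpenAI,Tasaki,Grover}, to which we add creation and annihilation
operators. Put ${\bf X}=i\sqrt K\,{\bf S}$, so that an interlayer bond
contributes ${\bf X}_{j,y}\cdot{\bf X}_{j+1,y}$ to $-H$. Expand $e^{-\beta H}$
in these terms. An {\it event} $e$ consists of a site, a component and a time.
Each pair of adjacent layers carries a finite set $\xi$ of events, with measure
$d\xi=\bigoplus_n d^ne/n!$. The trace factorizes over layers:
\begin{equation}
Z=\Tr e^{-\beta H}=\Tr\sT^N,\qquad \sT(\xi,\xi')=z(\xi\cup\xi').
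\end{equation}
Here $z(\xi)$ is the one-layer trace of $e^{-\beta h}$ with the operators $X_e$,
$e\in\xi$, inserted in time order. Time reversal is antiunitary and fixes both
$h$ and ${\bf X}$, so $z$ is real. Also
$|z(\xi)|\le(\sqrt KS)^{|\xi|}\Tr e^{-\beta h}$, by H\"older's inequality
\begin{equation}\label{holder}
\Big|\Tr\prod_iB_ie^{-s_iH}\Big|\le\Tr e^{-\beta H}\prod_i\|B_i\|
\qquad\Big(s_i\ge0,\ \sum_is_i=\beta\Big)
\end{equation}
applied to $h$. Thus $\sT$ is a self-adjoint Hilbert--Schmidt operator on the
boson Fock space $L^2(d\xi)$. It remains Hilbert--Schmidt after multiplication
by powers of the particle number, which justifies the traces below.

For bounded real $f$ let $(a(f)\psi)(\xi)=\int de\,f(e)\psi(\xi\cup e)$. The
kernel of $a(f)\sT$ is the layer trace with $X(f)=\int de\,f(e)X_e$ inserted.
It is real and symmetric, and so is the kernel with several insertions. Hence
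\begin{equation}\label{inter}
a(f_1)\cdots a(f_d)\,\sT=\sT\,a^\dagger(f_1)\cdots a^\dagger(f_d).
\end{equation}
In a trace, $a$ inserts $X$ in the layer to its right and $a^\dagger$ inserts it
in the layer to its left.

Now let $f$ equal $t^{-1/2}\varphi_y$ for component $\alpha$ and times in
$[0,t]$, and zero otherwise. Write $a=a(f)$, so that $[a,a^\dagger]=1$, and
write $X_j$ for $X(f)$ in layer $j$. Define
\begin{equation}
V_i=(-1)^iZ^{-1/2}\,\sT^i a^\dagger\sT^{N/2-i},\qquad 0\le i<N/2 .
\end{equation}
The Hilbert--Schmidt product $(V_i,V_j)$ depends only on $s=i+j$ and equals
$m_s=(-1)^sZ^{-1}\Tr(\sT^{N-s}a\sT^sa^\dagger)$. For $s\ge1$ this is
$(-1)^s\langle X_0X_{s-1}\rangle$. For $s=0$ the commutation relation gives
$1+\langle X_0X_1\rangle$. Therefore
\begin{equation}\label{moments}
m_0=1+KC_1,\qquad m_s=KC_{s-1}\quad(s\ge1).
\end{equation}

The second tool controls four-spin correlations. Consider Eq.~(\ref{H}) with
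nonnegative exchanges and $D\ge0$, and rotate one sublattice by $\pi$ about $z$.
In this frame $e^{-\tau H}$ and $S^\pm$ have nonnegative matrix elements in the
$S^z$ basis. By the symmetries of $H$, $\langle S^+S^-\rangle=2G\ge0$ between any
two space-time points.

\medskip\noindent
{\bf Lemma.} {\it For four space-time points in the rotated frame, put
$\Gamma=\langle S_1^+S_2^+S_3^-S_4^-\rangle$,
$p_{ij}=\langle S_i^+S_j^-\rangle$, $W=p_{13}p_{24}$ and $W'=p_{14}p_{23}$. Then}
\begin{equation}\label{wick}
|\Gamma-W-W'|\le2\sqrt{WW'} .
\end{equation}

\noindent{\it Proof.} Call a polynomial {\it stable} if it has no zero when all
its variables have positive real part. By Hurwitz's theorem, a limit of stable
polynomials is stable or zero. We first show that
\begin{align}
F&=\langle(1+\zeta_1S_1^+)(1+\zeta_2S_2^+)(1+\zeta_3S_3^-)(1+\zeta_4S_4^-)\rangle
\nonumber\\
&=1+\sum_{i=1,2}\,\sum_{j=3,4}p_{ij}\zeta_i\zeta_j
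+\Gamma\zeta_1\zeta_2\zeta_3\zeta_4
\end{align}
is stable. The second line uses conservation of total $S^z$. This step is a
version of the quantum Lee--Yang theorem \cite{Asano,SF,Dunlop,Wong}; we give
the argument in the form we need.

Represent each spin by $2S$ spins ${\bf s}_\mu$ of size $\frac12$, with
symmetrizer $\Pi$. Let $P_{\mu\nu}$ project a pair onto
$(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$. Then
$s^x_\mu s^x_\nu+s^y_\mu s^y_\nu-s^z_\mu s^z_\nu=P_{\mu\nu}-\frac14$. On
symmetric states, $-(S^z)^2=\sum_{\mu<\nu}P_{\mu\nu}+{\rm const}$. Up to a
constant, $-H$ is thus a nonnegative combination of the $P_{\mu\nu}$. By
Trotter's formula, $e^{-\tau H}$ is proportional to a limit of products of
factors $1+cP_{\mu\nu}$ with $c\ge0$. The projection $\Pi$ is a limit of
products of the projections $(1+E_{\mu\nu})/2$, where $E_{\mu\nu}$ exchanges two
spins. Finally $(1+\zeta S^\pm)\Pi=\Pi(1+2S\zeta s_1^\pm)\Pi$.

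Assign to an operator $O$ the symbol
$\sum_{n,n'}\langle n|O|n'\rangle\prod_\mu z_\mu^{n_\mu}w_\mu^{n'_\mu}$, with
$n_\mu=1$ for spin up and $0$ for spin down. The symbol of $1+2S\zeta s^+$ is
$z(z^{-1}+w+2S\zeta)$, which is stable. The same holds for $s^-$ and for the
identity. With $u_\mu=1/w_\mu$, the symbols of $1+cP$ and $1+E$ are $w_1w_2$
times
\begin{gather*}
(z_1+u_1)(z_2+u_2)+\tfrac c2(z_1+z_2)(u_1+u_2),\\
(z_1+u_1)(z_2+u_2)+(z_1+u_2)(z_2+u_1).
\end{gather*}
For $u\ne u'$ in the right half-plane, $z\mapsto(z+u)/(z+u')$ maps that
half-plane onto a disk not containing 0. For $u=u'$ the map is constant. In
neither case can two of its values have a negative ratio. Taking
$(u,u')=(u_1,z_2)$ and $(u_1,u_2)$ shows that both symbols are stable.

Matrix products and traces are formed by multiplying symbols in separate
variables and making contractions $b_0+b_1z+b_2w+b_3zw\mapsto b_0+b_3$. Asano's
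lemma \cite{Asano} says that if $b_0'+b_1'z'+b_2'w'+b_3'z'w'$ has no zero for
$|z'|,|w'|<1$, then $b_0'+b_3's$ has none for $|s|<1$. Substituting
$z=(1-z')/(1+z')$, and likewise for $w$, we obtain
\[
(b_0+b_1+b_2+b_3)+(b_0-b_1-b_2+b_3)s\ne0\qquad(|s|<1).
\]
Letting $s\to1$ shows that a contraction of a stable polynomial is stable or
zero. The same then holds for $F$, and $F(0)=1$ excludes zero.

Now set $\zeta_2=i$ and $\zeta_4=is$ with $s$ real, and put $\zeta_1=-iu$,
$\zeta_3=-iu'$. The real polynomial
\[
b_0+b_1u+b_2u'+b_3uu'=(1-sp_{24})+sp_{14}u+p_{23}u'-(p_{13}-s\Gamma)uu'
\]
either vanishes identically or has no zero with $u,u'$ in the upper half-plane.
This forces $b_1b_2\ge b_0b_3$, since otherwise $u'=-(b_0+b_1u)/(b_2+b_3u)$
would map the upper half-plane to itself. (This is the Rayleigh inequality for
stable polynomials \cite{Branden}.) Hence
\[
p_{13}-s(W+\Gamma-W')+s^2p_{24}\Gamma\ge0\qquad\text{for all real }s.
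\]
The discriminant gives $(W+\Gamma-W')^2\le4W\Gamma$, which rearranges to
$(\Gamma-W-W')^2\le4WW'$. \hfill$\square$

\section{RESULTS AND DISCUSSION}

Define $K_n$ from the first $2n$ susceptibilities by
\begin{equation}\label{Kn}
\frac1{K_n}=\sup_{c\in\mathbb R^n}\Big[\,2\sum_{i=1}^nc_iC_{i-1}
-\sum_{i,j=1}^nc_ic_jC_{i+j-1}\Big]-C_1 .
\end{equation}
Evaluating it requires only the solution of an $n\times n$ linear system.

\medskip\noindent
{\bf Theorem 1.} {\it For Eq.~(\ref{layers}) and any $\alpha,\varphi,t$,
\begin{equation}\label{upper}
K\le\dots\le K_2\le K_1=\frac{C_1}{C_0^2-C_1^2}.
\end{equation}
Moreover, there is a probability measure $\rho$ on $(-1,1)$ such that}
\begin{equation}\label{KL}
K\chi(p)=\int\frac{\lambda\,d\rho(\lambda)}{1-2\lambda\cos p+\lambda^2},
\qquad\text{\it and}\qquad
\frac1{\chi(p)}\ge\frac1{\chi(0)}+2K(1-\cos p).
\end{equation}

Dropping $1/\chi(0)$ gives the infrared bound \cite{DLS} along this line in
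reciprocal space. For weakly coupled gapped chains the dropped term is the
larger one.

\medskip\noindent{\it Proof.} After $N\to\infty$, the $m_s$ of
Eq.~(\ref{moments}) form a positive semidefinite Hankel matrix and decay
exponentially. By Hamburger's theorem they are the moments of a unique positive
measure $\sigma$, supported in a compact subset of $(-1,1)$. Since $m_0-m_2=1$,
$d\rho=(1-\lambda^2)d\sigma$ is a probability measure. Summing
$K\chi(p)=\sum_rm_{|r|+1}e^{ipr}$ gives the representation.

Its integrand $u$ obeys $\partial u/\partial\cos p=2u^2$. Jensen's inequality
then gives $d\chi/d\cos p\ge2K\chi^2$, which integrates to the inequality in
Eq.~(\ref{KL}).

The function $\chi$ is continuous, nonnegative and not identically zero, so
$C_0>|C_1|$. Also $C_1>0$, because $m_1^2\le m_0m_2$. Thus $K_1$ has the stated
value and is positive. Finally, Eqs.~(\ref{moments}) and (\ref{Kn}) give
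\begin{equation}\label{dist}
1-\frac K{K_n}=\inf_{c\in\mathbb R^n}\int
\Big(1-\sum_{i=1}^nc_i\lambda^i\Big)^2d\sigma(\lambda).
\end{equation}
The right side is nonnegative and nonincreasing in $n$. \hfill$\square$

\medskip
The limit of Eq.~(\ref{dist}) is $\sigma(\{0\})$. This weight enters the sum
rule but is invisible in $\chi$. It is nonzero for the classical Ising chain,
where $K_n=\sinh(2\beta K)/2\beta$ for all $n$. For quantum Heisenberg exchange
it vanishes.

\medskip\noindent
{\bf Theorem 2.} {\it Under the same assumptions $\lim_{n\to\infty}K_n=K$. More
precisely, $1-K/K_n\le Mn^{-\gamma}$. The constants $M,\gamma>0$ depend only on
$S$, $K$, $t$, the number of sites in the support of $\varphi$, and the locality
bounds on $h$. With these fixed, they are uniform in $\Lambda$ and
$\beta\ge t$.}

\medskip\noindent{\it Proof.} The idea is that a quantum spin can measure the
exchange field acting on it through its own short-time motion. We work at finite
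large $N$. All $O(\cdot)$ terms are uniform in $N$ and have the dependence
stated in the theorem. For operators they refer to the norm.

Let $A$ be a real polynomial in the $X_e$ of one layer, and let $A_j$ be its
copy in layer $j$. Let $\sT_A$ be the real symmetric kernel with $A$ inserted,
and put $\Psi_A=Z^{-1/2}\sT_A\sT^{N/2-1}$. As in Eq.~(\ref{moments}),
\begin{equation}\label{prod}
(V_0+V_2,\Psi_A)=\langle(X_1+X_{-1})A_1\rangle,\qquad
\|\Psi_A\|^2=\langle A_0A_1\rangle .
\end{equation}
We shall choose $A$ so that $\Psi_A$ approximates $V_0+V_2$.

Put $x_j=\sum_y\varphi_yX^\alpha_{j,y}$. Using the partial trace over one site,
define
\[
{\cal D}_j(O)=\sum_y\varphi_y\,
\frac{\Tr_{j,y}(X^\alpha_{j,y}O)}{\Tr_{j,y}(X^\alpha_{j,y})^2}\otimes1_{j,y}
=\sum_lL_l\,O\,L'_l .
\]
The one-site operators $L_l,L'_l$ can be taken to be real polynomials in
${\bf X}$. Indeed, ${\bf X}$ generates all operators on a site, and
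${\cal D}_j$ commutes with time reversal. The map ${\cal D}_j$ annihilates
operators that act trivially on layer $j$, and ${\cal D}_j(x_j)=1$. Therefore
\[
{\cal D}_1(-H)=x_0+x_2+Y_1,\qquad{\cal D}_0{\cal D}_1(-H)=1,
\]
where $Y_1=-{\cal D}_1(h_1)$ is a real polynomial of bounded degree in layer 1.

Divide $[0,t]$ into intervals $[\tau_k,\tau_{k+1}]$ of small length $\delta$,
and put $U=e^{-\delta H}$. For a local operator $O$ the commutator series
converges for small $\delta$, uniformly in the volume \cite{Robinson}. It gives
$UOU^{-1}=O-\delta[H,O]+O(\delta^2)$. Commuting $U$ to the right and using
$\sum_lL_lL'_l=0$, we find
\begin{align}
{\cal D}_1(U)-\delta Y_1U&=[\delta(x_0+x_2)+O(\delta^2)]U,\label{short1}\\
{\cal D}_0{\cal D}_1(U)&=[\delta+O(\delta^2)]U.\label{short2}
\end{align}
Inserting $x_j$, integrated over one interval, replaces $U$ by
$U_j=[\delta x_j+O(\delta^2)]U$. Hence
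\begin{equation}\label{short3}
{\cal D}_1(U_1)=[\delta+O(\delta^2)]U,\qquad{\cal D}_1(U_{-1})=O(\delta^2)U .
\end{equation}
Now take
\[
A=t^{-1/2}\sum_k\Big[\sum_lL_l(\tau_{k+1})L'_l(\tau_k)
-\delta\,Y(\tau_{k+1})\Big].
\]
Each average in Eq.~(\ref{prod}) is a double sum over intervals, which we
estimate with Eq.~(\ref{holder}). For distinct intervals, Eq.~(\ref{short1})
replaces $A_j$ by $X_{j-1}+X_{j+1}$. The error is $O(\delta^3)$ in each of
$O(\delta^{-2})$ terms. By Eqs.~(\ref{short1})--(\ref{short3}), equal intervals
contribute $1+O(\delta)$ to each average. They would contribute only $O(\delta)$
after the replacement. Consequently
\begin{align*}
(V_0+V_2,\Psi_A)&=1+\langle(X_{-1}+X_1)(X_0+X_2)\rangle+O(\delta),\\
\|\Psi_A\|^2&=1+\langle(X_{-1}+X_1)(X_0+X_2)\rangle+O(\delta).
\end{align*}
The common main term is $1+3m_2+m_4$, which equals $\|V_0+V_2\|^2$. Thus
\begin{equation}\label{approx}
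\|V_0+V_2-\Psi_A\|^2=O(\delta).
\end{equation}

The polynomial $A$ has $O(1/\delta)$ monomials, with bounded coefficients and
degree at most some fixed $d$. In each monomial, average every factor over its
own time interval of length $\delta^3$. Choose these intervals disjoint, in the
original order, inside $[0,t]$, and within $d\delta^3$ of the original times.
Call the result $A'$. By Eq.~(\ref{holder}) and the bound on $\|[H,X_e]\|$,
these shifts change each term of $\langle A_0A_1\rangle$ by $O(\delta^3)$.
Factors in different layers commute, so no jump occurs when their times cross.
Hence $\|\Psi_A-\Psi_{A'}\|^2=O(\delta)$.

By Eq.~(\ref{inter}), $\sT_{A'}=\sT\,{\cal P}$, where ${\cal P}$ is a polynomial
in creation operators $a^\dagger(f_i)$ with $\|f_i\|_1=1$ and
$\|f_i\|_2^2=\delta^{-3}$. Put $B=Z^{-1/2}{\cal P}\sT^{N/2}$, and normal order
${\cal P}^\dagger{\cal P}$. Each contraction is at most $\delta^{-3}$. Each
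remaining trace is a correlation between layers 0 and 1, bounded by
Eq.~(\ref{holder}). Thus $\|B\|=O(\delta^{-1-3d/2})$ in Hilbert--Schmidt norm.

Finally, take an eigenbasis of $\sT$ with eigenvalues $\theta_i$. For
$\theta_j\ne0$ put $\lambda_{ij}=-\theta_i/\theta_j$. The measure
$\sigma_N$ that gives weight $|(V_0)_{ij}|^2$ to $\lambda_{ij}$ has moments
$m_s$ for $s\le N-2$. It therefore converges weakly to $\sigma$. Moreover
\[
(V_0+V_2)_{ij}=(1+\lambda_{ij}^2)(V_0)_{ij},\qquad
(\Psi_{A'})_{ij}=-\lambda_{ij}B_{ij}.
\]
Restrict Eq.~(\ref{approx}), with $A'$ in place of $A$, to the entries with
$|\lambda_{ij}|<\eta$. Letting $N\to\infty$ gives
\[
\sigma(|\lambda|<\eta)^{1/2}=O\big(\delta^{1/2}+\eta\,\delta^{-1-3d/2}\big).
\]
Choose $\delta$ of order $\eta^{2\gamma}$, with $\gamma=1/(3d+3)$. Then
$\sigma(|\lambda|<\eta)=O(\eta^{2\gamma})$. The total mass $m_0$ is $O(1)$, so
the trial polynomial $(1-\lambda^2)^n$ in Eq.~(\ref{dist}) gives
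\[
1-K/K_{2n}\le\int e^{-2n\lambda^2}d\sigma=O(n^{-\gamma}).\qquad\square
\]

In an experiment only the first few $C_r$ are resolved. We therefore need to
know how far $K_1$ can lie above $K$. Let $g=G_1(0,0)$ be the equal-time
correlation across one interlayer bond.

\medskip\noindent
{\bf Theorem 3.} {\it Consider Eq.~(\ref{H}) with any spin, nonnegative
exchanges and $D\ge0$, and make the static choice. At every $(y,\tau)$,
\begin{equation}\label{SL}
\big|G_1-K(G_0*G_0-G_1*G_1)\big|\le
2K\sqrt{gG_1}\,\big(\sqrt{G_0}*\sqrt{G_0}+\sqrt{G_1}*\sqrt{G_1}\big).
\end{equation}
Consequently
\begin{equation}\label{bracket}
\frac{K_1}{1+\varepsilon}\le K\le K_1,\qquad
\varepsilon=\frac{2\sqrt g\;\Phi}{C_0^2-C_1^2},
\end{equation}
where $\Phi=\int\sqrt{G_1}\,(\sqrt{G_0}*\sqrt{G_0}+\sqrt{G_1}*\sqrt{G_1})$. For
any weight $w(y,\tau)>0$, put $\hat C_r=\int wG_r$ and $V=\int w^{-3}$. Then
\begin{equation}\label{aux}
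\Phi\le(V\hat C_1)^{1/2}(\hat C_0+\hat C_1),\qquad
g\le\frac{S^2K_1C_0}{1-2K_1(C_0+C_1)},
\end{equation}
the latter whenever its denominator is positive.}

\medskip\noindent{\it Proof.} We follow the Ward-identity strategy of Aizenman
and Simon \cite{AS}, with the Lemma in place of their classical correlation
inequalities. Work in the rotated frame, at finite $N$. Let $o$ and $q$ be
space-time points in layers 0 and 1, and let ${\cal M}$ be the total $S^z$ of
layers $1,\dots,\ell$. The function $\langle S_o^+S_q^-{\cal M}(\tau)\rangle$ is
periodic in $\tau$. It jumps by $-\langle S_o^+S_q^-\rangle$ when $\tau$ passes
the time of $q$. Elsewhere its derivative is
$\langle S_o^+S_q^-[H,{\cal M}](\tau)\rangle$. Only the two faces of the slab
contribute to the commutator. Integrating over one period gives
\begin{equation}\label{ward}
2G_1(q-o)=\frac K2\int db\,\big[\langle S_o^+S_{b'}^+S_q^-S_b^-\rangle
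-\langle S_o^+S_b^+S_q^-S_{b'}^-\rangle\big]+(\text{far face}).
\end{equation}
Here $b$ runs over the space-time points of layer 0, and $b'$ is the facing
point of layer 1.

Apply the Lemma to both averages. In each of them $W=4gG_1(q-o)$, so this term
cancels in the difference. The other pairings are $W'=4G_0(b-o)G_0(q-b)$ for the
first average and $W'=4G_1(b-o)G_1(q-b)$ for the second. At the far face $W$
cancels in the same way, while $W'$ contains correlations over at least $\ell-1$
layers. That face therefore drops out when $N\to\infty$ and then
$\ell\to\infty$. What remains is Eq.~(\ref{SL}).

Integration gives $C_1\le K(C_0^2-C_1^2+2\sqrt g\,\Phi)$. Together with
Theorem~1, this is Eq.~(\ref{bracket}).

For the first bound in Eq.~(\ref{aux}), combine Young's and H\"older's
inequalities:
\[
\int f_1(f_2*f_3)\le\prod_i\|f_i\|_{3/2},\qquad
\|\sqrt{G_r}\|_{3/2}=\Big(\int G_r^{3/4}\Big)^{2/3}\le\hat C_r^{1/2}V^{1/6}.
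\]
For the second, evaluate Eq.~(\ref{SL}) at the origin. There
$G_0*G_0\le S^2C_0$, and $\sqrt{G_r}*\sqrt{G_r}\le C_r$ by the Schwarz
inequality. Hence $g\le KS^2C_0+2Kg(C_0+C_1)$, and we may replace $K$ by $K_1$.
\hfill$\square$

\medskip
The bracket closes at weak coupling. Suppose that $\int\sqrt{G_0}$ and
$\int\sqrt{G_1}$ stay bounded as $K\to0$, as they do under uniform exponential
decay, and that $C_0$ stays away from zero. Then $\Phi=O(\sqrt{C_1})$ by the
Schwarz and Young inequalities. The inequalities in the proof give $C_1=O(K)$
and $g=O(K)$. Hence $\varepsilon=O(K)$.

We now set $K=J'_c$ and take Eq.~(\ref{fit}) as the measured response of NENP.
Fourier transformation in $p$ gives
\begin{equation}\label{closed}
C_0=\frac R\Omega,\qquad
\frac{C_1}{C_0}=\frac{\Delta E_c^2}{2\Delta_\perp^2+\Delta E_c^2+2\Omega},
\qquad K_1=\frac{\Delta E_c^2}{4R},
\end{equation}
where $\Omega=\Delta_\perp(\Delta_\perp^2+\Delta E_c^2)^{1/2}$. This $K_1$ is
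the usual chain RPA value. The theorems add that it is an upper bound, and that
its excess is controlled by $\varepsilon$.

To bound $\varepsilon$ we choose
$w=\cosh(\mu\tau)\cosh(\kappa y_b)\cosh(\kappa_ay_a)$, with coordinates centered
on the origin. We take $\mu=\bar v\kappa=\Delta_\perp/\sqrt{10}$ and
$\cosh\kappa_a=3/2$. Extending the sums over infinite space and time can only
increase $\hat C_r$ and $V$. The $\hat C_r$ then follow from Eq.~(\ref{closed})
by the substitution
$\Delta_\perp^2\to\frac45\Delta_\perp^2-\frac14\Delta E_a^2$. Since
$\int{\rm sech}^3=\pi/2$ and $\sum_n{\rm sech}^3\kappa_an=1.642$, we have
$V=1.642\,\pi^2/4\mu\kappa$, up to a negligible lattice correction.

The results, obtained by direct substitution, are collected in Table~\ref{tab}:
\begin{equation}\label{result}
4.7\le10^4J'_c/J\le7.8\quad(0.1~{\rm MPa}),\qquad
3.5\le10^4J'_c/J\le4.3\quad(2.5~{\rm GPa}).
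\end{equation}
These use the general bound on $g$ in Eq.~(\ref{aux}). One may instead estimate
$g$ from the line shape, which gives
$g\approx R\Delta E_c^2/(16\pi\bar v\Delta_\perp^2)$ to leading order in the
transverse bandwidths. Then $\varepsilon$ falls to about 0.23 and 0.08, and the
lower ends rise to 6.3 and 4.0.

The conversion $J'_c=\Delta E_c^2/32J$ used in Ref.~\cite{ZDBR} gives 3.6 and
2.0 in these units, quoted there as 3 and 2. Both values lie below what the
fitted cross section permits. At ambient pressure the infrared bound gives only
$J'_c\le(\Delta_\perp^2+\Delta E_c^2)/4R=66\times10^{-4}J$. The first-moment
sum rule would require resolving a modulation of about $2Kg$ on a moment $R/2$,
a few parts in $10^6$. The modulation of $\chi$ used here is about 6\%.

The theorems are exact, but the numbers in Eq.~(\ref{result}) inherit the
limitations of the data. They assume that Eq.~(\ref{fit}) also describes the
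tails of $G_r$, that $\Delta_\perp$ is the band minimum, and that $R$ and
$\Delta E_a$ do not change with pressure. The lower bound uses Eq.~(\ref{H}),
which omits the small rhombic anisotropy. Our $R$ exhausts the first moment of
the isotropic chain; a smaller mode weight would raise both ends of each
interval. The statistical errors in $\Delta E_c^2$ are 14\% and 44\%, and they
affect the earlier estimates and ours alike. Given those errors, a pressure
dependence of $J'_c$ is not established.

\section{CONCLUSIONS}

Each exchange constant of the Haldane-chain Hamiltonian is the limit of an
explicit decreasing sequence built from the static susceptibility along one line
in reciprocal space. This holds for any spin, at any positive temperature, and
without knowledge of the other couplings. For $D\ge0$ the first member of the
sequence, which is the RPA value, has an error bound that depends only on
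two-spin correlations. For NENP the resulting intervals put $J'_c$ at roughly
twice its published value at both pressures. An absolute measurement of the
intensity near the antiferromagnetic point would remove the assumption on $R$.
We have not obtained a comparable bracket for $D$, whose reduction under
pressure still rests on the numerical calibration of the triplet splitting used
in Ref.~\cite{ZDBR}.

\begin{table}[h]
\caption{Inputs from Ref.~\cite{ZDBR} and the resulting bounds on $J'_c$,
evaluated at the central values from
Eqs.~(\ref{bracket}), (\ref{aux}) and (\ref{closed}).}
\label{tab}
\begin{tabular}{lcc}
\hline\hline
 & 0.1 MPa & 2.5 GPa\\
\hline
$\Delta_\perp$ (meV) & 1.180(4) & 1.426(6)\\
$\Delta E_c$ (meV) & 0.43(3) & 0.32(7)\\
$\bar v$ (meV) & 9.8 & 9.9\\
\hline
$C_0,\ C_1$ (meV$^{-1}$) & 10.05,\ 0.313 & 7.15,\ 0.0878\\
$\hat C_0,\ \hat C_1$ (meV$^{-1}$) & 13.58,\ 0.571 & 9.48,\ 0.154\\
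$V$ (meV$^{-1}$) & 285 & 197\\
$K_1$ ($\mu$eV) & 3.10 & 1.72\\
Upper bound on $g$ & 0.0333 & 0.0126\\
Upper bound on $\varepsilon$ & 0.65 & 0.23\\
\hline
$10^4J'_c/J$, this work & 4.7--7.8 & 3.5--4.3\\
$10^4J'_c/J$, Ref.~\cite{ZDBR} & $\approx3$ & $\approx2$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
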